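\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\G}{\mathsf{G}} \nc{\Gl}{\mathsf{GL}} \nc{\Or}{\mathsf{O}} \nc{\SU}{\mathsf{SU}} \nc{\Sl}{\mathsf{SL}}
\nc{\ggo}{\mathfrak{g}} \nc{\hg}{\mathfrak{h}} \nc{\fg}{\mathfrak{f}} \nc{\ig}{\mathfrak{i}}
\nc{\ngo}{\mathfrak{n}} \nc{\lgo}{\mathfrak{l}} \nc{\tg}{\mathfrak{t}} \nc{\zg}{\mathfrak{z}}
\nc{\ag}{\mathfrak{a}} \nc{\bg}{\mathfrak{b}} \nc{\ug}{\mathfrak{u}} \nc{\sg}{\mathfrak{s}} \nc{\pg}{\mathfrak{p}}
\nc{\vca}{\mathcal{V}} \nc{\lca}{\mathcal{L}} \nc{\fca}{\mathcal{F}} \nc{\zca}{\mathcal{Z}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14}
\nc{\RS}{\sigma_{\operatorname{Ric}}} \nc{\Ric}{\operatorname{Ric}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}} \nc{\rad}{\operatorname{rad}}
\nc{\mm}{\operatorname{m}} \nc{\dist}{\operatorname{dist}} \nc{\vspan}{\operatorname{span}}
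\nc{\End}{\operatorname{End}} \nc{\Hom}{\operatorname{Hom}} \nc{\Spec}{\operatorname{Spec}} \nc{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}
\newtheorem{corointro}[teointro]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{On the signature of the Ricci curvature on arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any connected Lie group we realise every triple $(s^-,s^0,s^+)$ with $s^-\geq d$ and $s^+\geq\max(1,c)$ as the Ricci signature of a left-invariant metric. Here $d$ is the number of generators of the Lie algebra, and $c$ is the least codimension of a subspace containing no non-zero abelian ideal. For unimodular groups, with no assumption on the Levi factor or on the radical, we find all signatures with $s^-\geq d$ and $s^+\geq 1$. The proof treats the Ricci equation as a perturbed moment map equation near a nilpotent degeneration, chosen so that the Killing form cannot destroy the solution.
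\end{abstract}

\maketitle

\section{Introduction}

Which signs can the principal Ricci curvatures of a left-invariant metric have? The question goes back to Milnor \cite{Mil76}, who answered it in dimension three. For a connected $n$-dimensional Lie group $\G$ it asks for the set
\[
 \RS(\G):=\{\sigma(\Ric(g)) : g \hbox{ a left-invariant Riemannian metric on }\G\},
\]
where $\sigma=(s^-,s^0,s^+)$ lists the numbers of negative, zero and positive eigenvalues. Arroyo and Lafuente \cite{AL20} computed this set for all nilpotent groups. Their proof uses that the Ricci curvature of a nilpotent group is a moment map. For other groups there are two more terms, coming from the Killing form and from the modular character, and the convexity behind that proof is lost.

Our main result is that the existence part of their theorem extends nonetheless to all Lie groups. Let $\ggo$ be the Lie algebra of $\G$, and put
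\begin{align*}
 d&:=\hbox{the least number of elements which generate $\ggo$},\\
 c&:=\hbox{the least codimension of a subspace of $\ggo$ containing no non-zero abelian ideal}.
\end{align*}
We write $\Sigma(a^-,a^0,a^+)$ for the set of triples of non-negative integers with sum $n$ such that $s^-\geq a^-$, $s^0\geq a^0$ and $s^+\geq a^+$.

\begin{teointro}\label{thm_A}
Every connected Lie group $\G$ satisfies
\[
 \Sigma\big(d,\,0,\,\max(1,c)\big)\subset\RS(\G).
\]
\end{teointro}

Often $d=2$ and $c\leq 1$, and then every triple with $s^-\geq2$ and $s^+\geq 1$ occurs. This is so for all semisimple groups, and for the Euclidean, Poincar\'e and affine groups, see Section \ref{sec_examples}.

For unimodular groups there is a converse, in which one must account for ideals on which the Ricci curvature vanishes. We call an ideal $\fg$ \emph{flat} if there are vector space decompositions
\begin{equation}\label{eqn_flat}
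 \ggo=\hg\oplus\tg\oplus V,\qquad \fg=\tg\oplus V,
\end{equation}
such that $\hg$ is a subalgebra, $[\tg,\hg\oplus\tg]=0$, $V$ is an abelian ideal and a semisimple $\ggo$-module, and $\tg$ acts on $V$ with purely imaginary eigenvalues. All flat ideals lie in
\[
 \ig:=\{X\in\rad\ggo : \Spec(\ad X)\subset i\RR\},
\]
an ideal between the nilradical and the solvable radical $\rad\ggo$. Let $d(\fg)$ be the least number of generators of the Lie algebra $\ggo/\fg$, and $c(\fg)$ that of the $\ggo$-module $(\ig/\fg)^*$. Then $d(0)=d$ and $c(0)=c$ (Lemma \ref{lem_c}).

\begin{teointro}\label{thm_B}
Let $\G$ be a connected unimodular Lie group whose Killing form has $\kappa$ negative eigenvalues. Then, with $\fg$ running over the flat ideals of $\ggo$,
\[
 \bigcup_\fg\Sigma\big(d(\fg),\dim\fg,\max(1,c(\fg))\big)\ \subset\ \RS(\G)\ \subset\ \bigcup_\fg\Sigma\big(d(\fg)-\kappa,\dim\fg,c(\fg)\big).
\]
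\end{teointro}

If $\kappa=0$, this determines all signatures with $s^+\geq1$. In a nilpotent Lie algebra the flat ideals are the abelian direct factors, $d(\fg)$ is the first Betti number of $\ggo/\fg$ and $c(\fg)$ is the dimension of its centre, so we recover the main theorem of \cite{AL20}. For arbitrary $\kappa$, the inequality $d(\fg)\leq d$ gives the following

\begin{corointro}\label{cor_C}
Let $\G$ be a connected unimodular Lie group.
\begin{enumerate}
\item[(i)] A triple in $\Sigma(d,0,1)$ belongs to $\RS(\G)$ if and only if $s^0\geq\dim\fg$ and $s^+\geq c(\fg)$ for some flat ideal $\fg$. When $s^0=0$, the condition is $s^+\geq c$.
\item[(ii)] If $\G$ is not semisimple and $d+c\leq n$, then the largest number of negative Ricci eigenvalues of a left-invariant metric on $\G$ is $n-c$.
\end{enumerate}
\end{corointro}

Part (ii) is a sharp quantitative form of the theorem of Dotti, Leite and Miatello \cite{DLM84} that a unimodular group with $\Ric<0$ is semisimple.

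Besides \cite{Mil76} and \cite{AL20}, the set $\RS(\G)$ was found by Dotti \cite{Dot82} for unimodular two-step solvable groups, and by Kremlev and Nikonorov \cite{KN09,KN10} in dimension four. Nilpotent groups had also been studied in \cite{DBW16}, and lower bounds for $s^-$ on solvable groups in \cite{Nik12}. For non-solvable groups of higher dimension, earlier work has concentrated on semidefinite Ricci curvature. The case $\Ric\geq0$ is due to B\'erard-Bergery \cite{BB78}. For $\Ric<0$ we refer to the survey \cite{LW19} and to the recent articles of Li \cite{Li26} and Deng and Li \cite{DL26}. The latter shows that every left-invariant metric on $\Sl_2(\CC)$ has $s^+\geq1$, so that Theorem \ref{thm_A} gives all the signatures of this group with $s^-\geq 2$.

We do not determine the whole of $\RS(\G)$ in general. The line $s^+=0$, which is Milnor's problem on non-positive Ricci curvature, is left aside, and so is the strip of width $\kappa$ between the two sides of Theorem \ref{thm_B}. For non-unimodular groups we prove existence only; real hyperbolic space shows that $s^+\geq c$ is not necessary there.

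The proof has two ingredients. The first is to attach to the Lie bracket $s^-$ vectors $v_i$ and $s^+$ covectors $\xi_j$, with $\xi_j(v_i)=0$, and to solve
\[
 \Ric=\sum_j\xi_j\otimes\xi_j-\sum_i v_i\otimes v_i .
\]
Without the two extra terms, this asks for a zero of a moment map. One exists because a certain orbit is closed, by an argument adapted from \cite[\S4]{AL20}. The device of adding vectors and covectors is borrowed from the framed quiver representations of \cite{Nak94}. Since the signature can be read off from the equation, no linearisation is needed.

The second ingredient deals with the Killing form. It is a real obstacle: shrinking a compact subgroup can make the relevant functional unbounded below. We therefore look for solutions near one particular nilpotent degeneration of $\ggo$, in which an inner derivation has a Jordan block as long as the structure of $\ggo$ allows. A significant negative part of the Killing form near this model would produce non-real eigenvalues, and with them a minimal polynomial of too large a degree. This yields an a priori estimate, and a degree argument concludes the proof.

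Section \ref{sec_Ric} collects curvature formulae and proves the second inclusion in Theorem \ref{thm_B}. Examples are given in Section \ref{sec_examples}. Section \ref{sec_framed} introduces framed brackets, Section \ref{sec_model} the nilpotent model, and Section \ref{sec_Killing} contains the main estimate. The proofs are completed in Section \ref{sec_proof}.

\section{The Ricci curvature of Lie groups}\label{sec_Ric}

Let $\mu$ be a Lie bracket on a Euclidean space with orthonormal basis $\{e_i\}$ and structure constants $\mu_{ij}^l$. We identify vectors with covectors, and symmetric endomorphisms with symmetric bilinear forms. For endomorphisms we set $\la T,T'\ra=\tr (T^tT')$ and $S(T)=\unm(T+T^t)$. The Ricci curvature of the associated left-invariant metric is \cite[7.38]{Bes87}
\begin{equation}\label{eqn_Ric}
 \Ric_\mu=M_\mu-\unm B_\mu-S(\ad H_\mu).
\end{equation}
Here $B_\mu$ is the Killing form, $\la H_\mu,X\ra=\tr\ad X$, and
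\begin{equation}\label{eqn_M}
 M_\mu(X,X)=-\unm|\ad X|^2+\unc\sum_{i,j}\la\mu(e_i,e_j),X\ra^2 .
\end{equation}
The vector $H_\mu$ is orthogonal to the derived algebra, and vanishes in the unimodular case. If $Ae_i=a_ie_i$ for all $i$, then
\begin{equation}\label{eqn_MA}
 \la M_\mu,A\ra=\unc\sum_{i,j,l}(a_l-a_i-a_j)(\mu_{ij}^l)^2 .
\end{equation}

The next lemma is well known; see \cite{DLM84} and \cite[Lemma 2.3]{Li26}.

\begin{lemma}\label{lem_abelian}
Let $\ggo$ be a unimodular metric Lie algebra, and $K$ the sum of the eigenspaces of $\Ric$ with non-positive eigenvalues. If $\bg\subset K$ is an abelian ideal, then $\bg\subset\ker\Ric$ and $\bg^\perp$ is a subalgebra.
\end{lemma}

\begin{proof}
The Killing form vanishes on $\bg$. By \eqref{eqn_MA}, applied to the orthogonal projection onto $\bg$, the trace of $\Ric$ on $\bg$ is $\unc\sum(\mu_{ij}^l)^2$, summed over $e_i,e_j\in\bg^\perp$ and $e_l\in\bg$. As $\bg\subset K$, this trace is also non-positive. Hence it is zero, and both claims follow.
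\end{proof}

\begin{lemma}\label{lem_blocks}
Let $\ggo=\lgo\oplus V$ be an orthogonal decomposition of a unimodular metric Lie algebra into a subalgebra and an abelian ideal. Let $\rho$ be the representation of $\lgo$ on $V$, let $\{e_a\}$ be an orthonormal basis of $\lgo$, and set $Q(X,Y):=\la S(\rho X),S(\rho Y)\ra$. Then $\Ric(\lgo,V)=0$ and
\[
 \Ric|_\lgo=M_\lgo-\unm B_\lgo-Q,\qquad \Ric|_V=\unm\sum_a[\rho(e_a),\rho(e_a)^t].
\]
If $\Ric|_V=0$, and $Z$ is central in $\lgo$ with $\Spec\rho(Z)\subset i\RR$, then $\rho(Z)$ is skew-symmetric.
\end{lemma}

\begin{proof}
The map $\Id_\lgo\oplus(-\Id_V)$ is an isometric automorphism, so the mixed terms vanish. The two formulae are immediate from \eqref{eqn_Ric} and \eqref{eqn_M}. For any endomorphisms $T,R$ one has
\[
 |[T^t,R]|^2-|[T,R]|^2=\la[T,T^t],[R,R^t]\ra .
\]
Take $T=\rho(Z)$, $R=\rho(e_a)$ and sum over $a$. If $\Ric|_V=0$, we find that $T^t$ commutes with $\rho(\lgo)$. So $T$ is normal with imaginary spectrum.
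\end{proof}

By Lie's theorem, $\ig$ is the common kernel of the real parts of the weights of $\rad\ggo$ on $\ggo\otimes\CC$. It contains the nilradical $\ngo$, and it is an ideal because $[\ggo,\rad\ggo]\subset\ngo$.

\begin{lemma}\label{lem_c}
Let $\fg\subset\ig$ be an ideal of $\ggo$. The restrictions of $\xi_1,\dots,\xi_p\in(\ggo/\fg)^*$ generate the module $(\ig/\fg)^*$ if and only if $\bigcap_j\ker\xi_j$ contains no non-zero submodule of $\ig/\fg$. In particular, $c(0)=c$.
\end{lemma}

\begin{proof}
The annihilator of the submodule generated by the $\xi_j$ is the largest submodule on which they all vanish. For the last claim, note that every abelian ideal lies in $\ig$, and that every non-zero solvable ideal contains a non-zero abelian ideal of $\ggo$.
\end{proof}

\begin{proposition}\label{prop_necessary}
The second inclusion in Theorem \ref{thm_B} holds.
\end{proposition}

\begin{proof}
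Fix a scalar product with Ricci signature $(s^-,s^0,s^+)$. Let $K$ be as in Lemma \ref{lem_abelian}, and let $\fg$ be the largest ideal of $\ggo$ contained in $K\cap\ig$. We first show that $\fg$ is flat and lies in $\ker\Ric$.

Put $V:=\fg\cap\ngo$ and let $\zg$ be the centre of $V$. By Lemma \ref{lem_abelian}, $V=\zg\oplus(V\cap\zg^\perp)$ is a direct sum of Lie algebras. The second summand is nilpotent with trivial centre, hence zero. So $V$ is abelian, and the same lemma shows that $V\subset\ker\Ric$ and that $\lgo:=V^\perp$ is a subalgebra. If $\bg\subset V$ is a submodule, then $\bg^\perp$ is a subalgebra containing $\lgo$, so $\bg^\perp\cap V$ is a submodule too. Thus $V$ is semisimple.

Write $\fg=\tg\oplus V$ with $\tg=\fg\cap\lgo$. Since $[\ggo,\fg]\subset\fg\cap\ngo=V$, the subspace $\tg$ is central in $\lgo$. For $Z\in\tg$, Lemma \ref{lem_blocks} gives
\[
 \Ric(Z,Z)=\unc\sum_{a,b}\la[e_a,e_b],Z\ra^2 .
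\]
As $Z\in K$, we get $Z\in\ker\Ric$ and $Z\perp[\lgo,\lgo]$. Hence $\hg:=\lgo\cap\tg^\perp$ is a subalgebra, $\fg$ is flat, and $s^0\geq\dim\fg$. Since $K$ has codimension $s^+$, Lemma \ref{lem_c} yields $s^+\geq c(\fg)$.

Finally, let $\ug$ be the subalgebra generated by $\fg$ and by the eigenvectors of $\Ric$ and of $B$ with negative eigenvalue. Both forms are non-negative on $\ug^\perp$, and hence so is $M=\Ric+\unm B$. Apply \eqref{eqn_MA} to the orthogonal projection onto $\ug^\perp$. No term on the right is positive, because $\ug$ is a subalgebra. So all terms vanish, which means that $\ug^\perp$ is an abelian ideal. Moreover $\Ric$ has trace zero on $\ug^\perp$, so $\ug^\perp\subset\ker\Ric\subset K$. By the choice of $\fg$ we get $\ug^\perp\subset\fg\subset\ug$. Therefore $\ug=\ggo$, and $d(\fg)\leq s^-+\kappa$.
\end{proof}

\section{Some examples}\label{sec_examples}

A semisimple Lie algebra has $c=0$, and $d=2$ by a theorem of Kuranishi \cite{Kur51}. Already here the shape of our statements is forced: $\SU(2)$ has no signature with $s^+=0$ or $s^-=1$ \cite{Mil76}, while its round metric shows that $\kappa$ cannot be dropped from Theorem \ref{thm_B}. The next example shows how a Levi factor interacts with the radical.

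\begin{example}\label{ex_semidirect}
Let $\sg$ be semisimple, $W$ a non-trivial absolutely irreducible $\sg$-module of dimension $w$, and $\ggo=\sg\ltimes W^m$, $m\geq1$. Then $\ig=W^m$, and the flat ideals are its submodules $\fg\simeq W^{m-r}$, $0\leq r\leq m$. By Burnside's theorem the largest cyclic sum of copies of $W^*$ is $(W^*)^w$, so $c(\fg)=\lceil r/w\rceil$.

Consider elements $X_i+u_i$, $1\leq i\leq q$, where the $X_i$ generate $\sg$ and $u_i\in W^m$. They fail to generate $\ggo$ if and only if, for some non-zero $\varphi\in\Hom_\sg(W^m,W)\simeq\RR^m$, the elements $X_i+\varphi(u_i)$ generate a complement to $W$ in $\sg\ltimes W$. By Whitehead's lemma, this says that $\varphi(u_i)=X_i\cdot u$ for some $u\in W$ and all $i$. So they generate exactly when the resulting linear map $\RR^m\to W^q/W$ is injective, and $d=\lceil m/w\rceil+1$. By Corollary \ref{cor_C}, a triple with $s^-\geq\lceil m/w\rceil+1$ and $s^+\geq1$ is a Ricci signature if and only if
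\[
 s^0+w^2s^+\geq mw .
\]
For $\mathfrak{so}(3)\ltimes(\RR^3)^m$ this reads $s^0+9s^+\geq3m$. For $m=1$ it is no restriction, and this case includes the Euclidean algebras $\mathfrak{so}(w)\ltimes\RR^w$ and the Poincar\'e algebras $\mathfrak{so}(w-1,1)\ltimes\RR^w$, $w\geq3$.
\end{example}

\begin{example}
The affine algebra $\mathfrak{gl}_w(\RR)\ltimes\RR^w$, $w\geq2$, is not unimodular. Its only non-zero abelian ideal is $\RR^w$, so $c=1$. Since $\mathfrak{gl}_w(\RR)$ has two generators and $H^1(\mathfrak{gl}_w(\RR),\RR^w)=0$, the above argument gives $d=2$. By Theorem \ref{thm_A}, all triples with $s^-\geq2$ and $s^+\geq1$ occur.
\end{example}

\section{Framed brackets and closed orbits}\label{sec_framed}

Fix integers $q\geq2$, $p\geq1$ and $\ell\geq p+q$. We write $\Gl=\Gl_\ell(\RR)$, $\Or=\Or(\ell)$, and $\pg$ for the space of symmetric endomorphisms of $\RR^\ell$. The group $\Gl$ acts on
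\[
 \vca:=\big(\Lambda^2(\RR^\ell)^*\otimes\RR^\ell\big)\oplus(\RR^\ell)^q\oplus\big((\RR^\ell)^*\big)^p
\]
by $h\cdot(\mu,v,\xi)=(h\mu(h^{-1}\cdot,h^{-1}\cdot),\,hv,\,\xi h^{-1})$, and $\pi$ denotes the derived representation. We call $(v,\xi)$ a \emph{framing} of $\mu$. For $x=(\mu,v,\xi)$ set
\[
 |x|^2:=\unc\sum_{i,j,l}(\mu_{ij}^l)^2+\sum_i|v_i|^2+\sum_j|\xi_j|^2 .
\]
This norm is $\Or$-invariant, and $\pi(A)$ is symmetric for $A\in\pg$. The moment map $\mm:\vca\to\pg$ is defined by $\la\mm(x),A\ra=\la\pi(A)x,x\ra$. Formula \eqref{eqn_MA} is Lauret's interpretation of $M_\mu$ as a moment map \cite{Lau06}, and gives
\begin{equation}\label{eqn_mm}
 \mm(x)=M_\mu+\sum_iv_i\otimes v_i-\sum_j\xi_j\otimes\xi_j .
\end{equation}
We use the real Kempf--Ness theorem in the following form.

\begin{theorem}[\cite{RS90}, see also {\cite[\S1]{BL20}}]\label{thm_KN}
Let $x\in\vca$.
\begin{enumerate}
\item[(i)] The vector $x$ has minimal norm in $\Gl\cdot x$ if and only if $\mm(x)=0$. In this case $\Gl\cdot x$ is closed, and its vectors of minimal norm form the set $\Or\cdot x$.
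\item[(ii)] For some $A\in\pg$, the limit $\lim_{s\to\infty}e^{-sA}\cdot x$ exists and has a closed orbit.
\end{enumerate}
\end{theorem}

Let $\zca$ be the set of framings for which the $v_i$ are linearly independent, the $\xi_j$ are linearly independent, and $\xi_j(v_i)=0$ for all $i,j$. It is a single $\Gl$-orbit, and
\begin{equation}\label{eqn_signature}
 \sigma\Big(\sum_j\xi_j\otimes\xi_j-\sum_iv_i\otimes v_i\Big)=(q,\ \ell-p-q,\ p)\qquad\hbox{for }(v,\xi)\in\zca .
\end{equation}

\begin{lemma}\label{lem_dense}
Let $\mu$ be a Lie bracket on $\RR^\ell$ that can be generated by $q$ elements, and $\bg$ an ideal such that the module $\bg^*$ can be generated by $p$ elements. Then for a dense set of framings in $\zca$, the $v_i$ generate the Lie algebra and the $\xi_j|_\bg$ generate $\bg^*$.
\end{lemma}

\begin{proof}
A minimal generating set is linearly independent. Since $p+q\leq\ell$, it can be completed to an element of $\zca$, after extending the covectors to $\RR^\ell$ in the second case. So each of the two conditions holds somewhere on $\zca$. Each is a maximal rank condition on a matrix with polynomial entries. Pulled back to $\Gl$ by an orbit map, they define two non-empty Zariski open sets, whose intersection is dense.
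\end{proof}

The following is a variant of the closed orbit argument in \cite[\S4]{AL20}.

\begin{lemma}\label{lem_proper}
Let $x=(\mu,v,\xi)$, where $\mu$ is a Lie bracket and the $v_i$ generate $(\RR^\ell,\mu)$. If $h_\nu\in\Gl$ and $h_\nu\cdot x$ is bounded, then a subsequence of $h_\nu$ converges to some $h\in\End(\RR^\ell)$. The kernel of $h$ is an ideal, it is annihilated by all $\xi_j$, and $\ad_\mu Y$ is nilpotent for every $Y\in\ker h$.
\end{lemma}

\begin{proof}
We have $h_\nu\mu(X,Y)=(h_\nu\cdot\mu)(h_\nu X,h_\nu Y)$. So the vectors $X$ for which $h_\nu X$ is bounded form a subalgebra. It contains the $v_i$, hence $h_\nu$ is bounded. The same identity shows that the kernel of a limit $h$ is an ideal. If $hY=0$, then $\xi_j(Y)=(\xi_jh_\nu^{-1})(h_\nu Y)\to0$. Also, $\ad_\mu Y$ is conjugate to $\ad_{h_\nu\cdot\mu}(h_\nu Y)$, which tends to zero.
\end{proof}

\section{A nilpotent degeneration}\label{sec_model}

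For a Lie algebra $\hg$, let $k(\hg)$ be the largest degree of the minimal polynomial of the map induced by $\ad X$ on $\hg/\RR X$, as $X\neq0$ varies. If $k(\hg)\leq1$, then $[X,Y]\in\vspan(X,Y)$ for all $X,Y$, and every subspace is a subalgebra. Therefore
\begin{equation}\label{eqn_k2}
 k(\hg)\geq2\quad\hbox{if $\hg$ is generated by fewer than $\dim\hg$ elements.}
\end{equation}

Fix $k$ with $2\leq k\leq\ell-1$, and let $\lca_k$ be the $\Gl$-invariant set of Lie brackets on $\RR^\ell$ with $k(\mu)\leq k$. It is closed, by the following observation.

\begin{lemma}\label{lem_minpol}
Let $T_\nu\to T$ be endomorphisms of $\RR^\ell$, and $L_\nu\to L$ lines with $T_\nu L_\nu=0$. If the minimal polynomial of each $T_\nu$ on $\RR^\ell/L_\nu$ has degree at most $k$, then so does that of $T$ on $\RR^\ell/L$.
\end{lemma}

\begin{proof}
Choose polynomials $f_\nu$ of degree at most $k$, with coefficient vectors of norm one, such that $f_\nu(T_\nu)\RR^\ell\subset L_\nu$. Then pass to a convergent subsequence.
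\end{proof}

From now on, $e_0,\dots,e_{\ell-1}$ is the standard basis of $\RR^\ell$. Our model is the Lie bracket $\mu_0$ whose only non-zero products, up to skew-symmetry, are
\[
 \mu_0(e_0,e_i)=\sqrt2\,e_{i+1},\qquad 1\leq i\leq k-1 .
\]
It is the direct sum of a filiform algebra and the abelian factor $\ag:=\vspan(e_{k+1},\dots,e_{\ell-1})$. Let $x_0\in\vca$ consist of $\mu_0$ and the framing
\[
 v_1=\sqrt{k-1}\,e_0,\qquad v_2=e_1,\qquad \xi_1=e_k^*,
\]
all other $v_i$ and $\xi_j$ being zero. This framing lies in the closure of $\zca$. Notice that $\ag$ is the intersection of the centre with $\ker\xi_1$. By \eqref{eqn_M},
\[
 M_{\mu_0}=-(k-1)\,e_0\otimes e_0-e_1\otimes e_1+e_k\otimes e_k ,
\]
so that $\mm(x_0)=0$.

\begin{lemma}\label{lem_degeneration}
Let $\hg$ be a Lie algebra with $\dim\hg=\ell$ and $k(\hg)=k$. There is a sequence of bases of $\hg$ whose vectors all tend to zero, and whose structure constants converge to those of $\mu_0$.
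\end{lemma}

\begin{proof}
Choose $X$ attaining $k(\hg)$, identify $\hg/\RR X$ with a complement $U$ of $\RR X$, and let $T$ be the map induced by $\ad X$ on $U$. By the rational canonical form there is a $T$-invariant splitting $U=U_1\oplus U_2$, where $U_1$ has a basis $Y,TY,\dots,T^{k-1}Y$. For $s>0$ put $y_i=(sT)^{i-1}Y$, $1\leq i\leq k$, and let $y_{k+1},\dots,y_{\ell-1}$ be a fixed basis of $U_2$. As $s\to0$, the matrix of $\sqrt2\,sT$ in the basis $\{y_i\}$ converges to that of $\ad_{\mu_0}e_0$ on $e_0^\perp$.

Now take the basis $b_0=\sqrt2\,sX$, $b_i=\varepsilon y_i$ of $\hg$. For fixed $s$, its structure constants are the entries of the above matrix together with others of order $O(\varepsilon)$. Let $s\to0$, and let $\varepsilon\to0$ sufficiently fast.
\end{proof}

Denote by $\fca$ the closed set of those $x=(\mu,v,\xi)$ with $\mu\in\lca_k$ and $f(x)=f(x_0)$ for every $\Gl$-invariant polynomial $f$ on $\vca$.

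\begin{lemma}\label{lem_fibre}
The only closed orbit in $\fca$ is $\Gl\cdot x_0$. The zero set of $\mm$ in $\fca$ is $\Or\cdot x_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_KN}(i) it suffices to show that any $x=(\mu,v,\xi)\in\fca$ with $\mm(x)=0$ lies in $\Gl\cdot x_0$. The moment map of $\Gl_\ell(\CC)$ on $\vca\otimes\CC$ also vanishes at the real vectors $x$ and $x_0$, so their complex orbits are closed \cite{KN79}. Distinct closed complex orbits are separated by invariant polynomials, and these are spanned by the real ones. Thus $x=h\cdot x_0$ with $h\in\Gl_\ell(\CC)$.

The vectors $he_0,\dots,he_k$ are real, being real multiples of $v_1$, $v_2$ and their iterated brackets. The subspace $h(\ag\otimes\CC)$ is defined over $\RR$, since it is the intersection of the centre of $\mu$ with $\ker\xi_1$. As $\Gl(\ag\otimes\CC)$ fixes $x_0$, we may choose $h$ to be real.
\end{proof}

\section{The Killing form near the nilpotent model}\label{sec_Killing}

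The set $\fca$ may contain brackets that are not nilpotent, arbitrarily close to $x_0$. The next lemma will show that their Killing forms are non-negative to leading order in the directions that matter. It is the reason for our choice of $\mu_0$.

\begin{lemma}\label{lem_real}
Let $\mu_\nu\in\lca_k$ converge to $\mu_0$, let $Z_\nu$ be unit vectors converging to $Z\in\ag$, and let $\delta_\nu>0$ tend to zero. If $\delta_\nu^{-1}\ad_{\mu_\nu}Z_\nu$ converges to $D$, then all eigenvalues of $D$ are real.
\end{lemma}

\begin{proof}
Both $D$ and $J:=\ad_{\mu_0}e_0$ are derivations of $\mu_0$ that kill $Z$. They induce derivations of the quotient $\bar\ngo:=(\RR^\ell,\mu_0)/\RR Z$. For $s\neq0$ consider $Y_\nu:=e_0+s\delta_\nu^{-1}Z_\nu$. Then $\ad_{\mu_\nu}Y_\nu\to J+sD$ and $\RR Y_\nu\to\RR Z$. By Lemma \ref{lem_minpol},
\begin{equation}\label{eqn_degree}
 \hbox{the minimal polynomial of $J+sD$ on $\bar\ngo$ has degree at most $k$.}
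\end{equation}
Dividing by $s$ and letting $s\to\infty$, the same is true for $D$. Observe that $e_k$ spans the last non-zero term of the descending central series, so it is an eigenvector of $D$ with real eigenvalue. Assume that $D$ has a non-real eigenvalue. Then it has at least three distinct eigenvalues on $\bar\ngo$, and so $k\geq3$.

Let $\zg$ be the centre of $\bar\ngo$. Every derivation preserves the subspaces $\zg+\vspan(e_i,\dots,e_k)$, $1\leq i\leq k$. Indeed, for $i\geq2$ they are sums of $\zg$ and a term of the descending central series, and for $i=1$ we get the centraliser of $[\bar\ngo,\bar\ngo]$, because $k\geq3$. Hence all derivations are triangular on $\bar\ngo/\zg$.

Let $C\neq0$ be the real $D$-invariant subspace of $\bar\ngo$ belonging to the non-real eigenvalues. By the above, $C\subset\zg$ and $e_k\notin C$. Since $J$ vanishes on $\zg$, the map $J+sD$ preserves $C$, has no real eigenvalue on $C$, and has only real eigenvalues on $\bar\ngo/C$. On this quotient $J^{k-1}\neq0$, so $\Id,J,\dots,J^{k-1}$ are linearly independent. The same holds for the powers of $J+sD$ when $s$ is small. The minimal polynomial of $J+sD$ on $\bar\ngo$ then has degree at least $k+2$, which contradicts \eqref{eqn_degree}.
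\end{proof}

For $x=(\mu,v,\xi)$ with $\mu$ a Lie bracket, and $t\in[0,1]$, define
\[
 \Phi_t(x):=\mm(x)-t\big(\unm B_\mu+S(\ad_\mu H_\mu)\big),\qquad E(x):=|x|^2+\unm\tr B_\mu .
\]
The map $\Phi_t$ is $\Or$-equivariant and $E$ is $\Or$-invariant. By \eqref{eqn_Ric} and \eqref{eqn_mm},
\begin{equation}\label{eqn_Phi1}
 \Phi_1(x)=0\quad\Longleftrightarrow\quad\Ric_\mu=\sum_j\xi_j\otimes\xi_j-\sum_iv_i\otimes v_i .
\end{equation}

\begin{proposition}\label{prop_barrier}
There is $r>0$ such that every $x\in\fca$ with $0<\dist(x,\Or\cdot x_0)\leq r$ satisfies
\[
 \hbox{\rm(a)}\ \ E(x)>|x_0|^2,\qquad\qquad\hbox{\rm(b)}\ \ \Phi_t(x)\neq0\ \hbox{ for all }t\in[0,1].
\]
\end{proposition}

\begin{proof}
It is enough to take a sequence $x_\nu\in\fca\setminus\Or\cdot x_0$ converging to $x_0$, with brackets $\mu_\nu$, and to prove (a) and (b) for large $\nu$. By Theorem \ref{thm_KN}(ii) and Lemma \ref{lem_fibre}, there are $A_\nu\in\pg$ and orthogonal decompositions
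\[
 x_\nu=x_\nu^0+x_\nu^+,\qquad x_\nu^0\in\Gl\cdot x_0,\qquad\pi(A_\nu)x_\nu^0=0,
\]
where $x_\nu^+$ lies in the sum of the eigenspaces of $\pi(A_\nu)$ with positive eigenvalue. Put $\delta_\nu:=|x_\nu^+|$. As $x_0$ has minimal norm in its orbit,
\begin{equation}\label{eqn_norm}
 |x_\nu|^2\geq|x_0|^2+\delta_\nu^2 .
\end{equation}
Thus $\delta_\nu\to0$ and $x_\nu^0\to x_0$. If $\delta_\nu=0$, then $\mu_\nu$ is nilpotent, so $E(x_\nu)=|x_\nu|^2$ and $\Phi_t(x_\nu)=\mm(x_\nu)$, and both claims follow from Theorem \ref{thm_KN}(i). So assume $\delta_\nu>0$.

If $A_\nu$ has eigenvalues $a_i$, those of $\pi(A_\nu)$ are among the numbers $a_l-a_i-a_j$ and $\pm a_i$. Once an orthonormal eigenbasis is chosen, the decomposition of $x_\nu$ depends only on the signs of these numbers. There are finitely many sign patterns. Replacing $(a_i)$ by a fixed representative of its pattern, we may assume that $A_\nu$ is bounded and that all positive eigenvalues of $\pi(A_\nu)$ are at least $1$. Then
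\begin{equation}\label{eqn_mA}
 \la\mm(x_\nu),A_\nu\ra\geq\delta_\nu^2 .
\end{equation}

We claim that there are $\varepsilon_\nu\to0$ with
\begin{equation}\label{eqn_Bestimate}
 \tr B_{\mu_\nu}\geq-\varepsilon_\nu\delta_\nu^2,\qquad\la B_{\mu_\nu},A_\nu\ra\leq\varepsilon_\nu\delta_\nu^2 .
\end{equation}
Let $Z$ be a unit eigenvector of $A_\nu$ with eigenvalue $a$, and let $F_b$ be the sum of the eigenspaces of $A_\nu$ with eigenvalue at least $b$. Since $x_\nu$ has no components of negative weight, $\ad_{\mu_\nu}Z$ maps $F_b$ into $F_{a+b}$. If $a>0$, it is therefore nilpotent. It is also nilpotent if $a=0$, because on the associated graded space it induces $\ad Z$ for the nilpotent bracket of $x_\nu^0$. Hence $B_{\mu_\nu}(Z,Z)=0$ whenever $a\geq0$.

To treat $a<0$, consider first any endomorphism $A$ with $\pi(A)x_0=0$. It is a derivation of $\mu_0$ killing $e_0$ and $e_1$, so it kills $e_0,\dots,e_k$. It preserves the centre and satisfies $\xi_1\circ A=0$. Thus its image lies in the intersection of the centre with $\ker\xi_1$. By equivariance, the corresponding statement holds at $x_\nu^0$. So if $a<0$, then $Z$ is central for the bracket of $x_\nu^0$, and is annihilated by the first covector of $x_\nu^0$. This has two consequences. First, $|\ad_{\mu_\nu}Z|\leq2\delta_\nu$. Second, every limit of such vectors $Z$, as $\nu\to\infty$, lies in $\ag$. By Lemma \ref{lem_real}, any limit $D$ of the bounded operators $\delta_\nu^{-1}\ad_{\mu_\nu}Z$ has $\tr D^2\geq0$. Hence $B_{\mu_\nu}(Z,Z)\geq-o(\delta_\nu^2)$, uniformly in $Z$. Summing over an orthonormal eigenbasis of $A_\nu$ proves \eqref{eqn_Bestimate}.

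Part (a) follows from \eqref{eqn_norm} and \eqref{eqn_Bestimate}. For (b), assume that $\Phi_t(x_\nu)=0$, and write $x_\nu=(\mu,v,\xi)$ and $H=H_\mu$. The invariant polynomials $\tr\ad_\mu v_i$ vanish at $x_0$, so $\la H,v_i\ra=0$. Since $H$ is orthogonal to the derived algebra,
\[
 0=\Phi_t(x_\nu)(H,H)=-\unm|\ad H|^2-\tfrac t2\tr\big((\ad H)^2\big)-\sum_j\xi_j(H)^2\leq-\unm|S(\ad H)|^2 .
\]
So $S(\ad H)=0$, and the equation reduces to $\mm(x_\nu)=\tfrac t2B_{\mu_\nu}$. For large $\nu$ this is incompatible with \eqref{eqn_mA} and \eqref{eqn_Bestimate}.
\end{proof}

\section{Proof of Theorems \ref{thm_A} and \ref{thm_B}}\label{sec_proof}

The two existence proofs begin in the same way. Let $\fg$ be a flat ideal, with $\fg=0$ in the case of Theorem \ref{thm_A}, and let $\hg\simeq\ggo/\fg$ be as in \eqref{eqn_flat}. Take a triple in $\Sigma(d(\fg),\dim\fg,\max(1,c(\fg)))$ and set
\[
 q:=s^-,\qquad p:=s^+,\qquad\ell:=\dim\hg,\qquad k:=k(\hg).
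\]
Then $p\geq1$ and $p+q\leq\ell$, so $d(\fg)\leq q<\ell$. In particular $\hg$ is not abelian, whence $q\geq2$, and $k\geq2$ by \eqref{eqn_k2}. Thus the previous three sections apply.

The bases in Lemma \ref{lem_degeneration} identify $\hg$ with $(\RR^\ell,\mu_\nu)$, where $\mu_\nu\to\mu_0$. The framing of $x_0$ lies in the closure of $\zca$. By Lemma \ref{lem_dense} we can therefore choose
\[
 y_\nu=(\mu_\nu,v^\nu,\xi^\nu)\longrightarrow x_0,\qquad(v^\nu,\xi^\nu)\in\zca,
\]
such that $v^\nu$ generates $\hg$, and $\xi^\nu$ generates the dual of the ideal $\ig\cap\hg\simeq\ig/\fg$. Invariant polynomials are continuous and constant on orbits, so
\begin{equation}\label{eqn_limits}
 \hbox{every accumulation point of a sequence $z_\nu\in\Gl\cdot y_\nu$ lies in $\fca$.}
\end{equation}
Let $r$ be as in Proposition \ref{prop_barrier}.

\begin{proof}[Proof of Theorem \ref{thm_A}]
Here $\hg=\ggo$. For each $\nu$, the orbit map $h\mapsto h\cdot y_\nu$ is proper. Indeed, the kernel in Lemma \ref{lem_proper} is a nilpotent ideal, so it lies in $\ig$, and it is zero by Lemma \ref{lem_c}. Hence $\Gl\cdot y_\nu$ contains a vector $z_\nu$ of minimal norm. We have $|z_\nu|\leq|y_\nu|$ and $\mm(z_\nu)=0$. By \eqref{eqn_limits} and Lemma \ref{lem_fibre}, $\dist(z_\nu,\Or\cdot x_0)\to0$. Consequently, for large $\nu$,
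\[
 \Omega_\nu:=\{A\in\pg:\dist(e^A\cdot z_\nu,\Or\cdot x_0)<r\}
\]
is an open neighbourhood of $0$, and it is bounded by properness. Consider the homotopy
\[
 \Psi_t:\overline{\Omega}_\nu\to\pg,\qquad\Psi_t(A):=\Phi_t(e^A\cdot z_\nu),\qquad t\in[0,1].
\]
For large $\nu$ it has no zero on $\partial\Omega_\nu$. Otherwise, by \eqref{eqn_limits}, we would obtain in the limit a zero of some $\Phi_t$ in $\fca$ at distance $r$ from $\Or\cdot x_0$, contrary to Proposition \ref{prop_barrier}(b).

Let $A\in\pg$ be non-zero. A derivation that kills a generating set is zero, so $\pi(A)z_\nu\neq0$. The function $\varphi(s)=|e^{sA}\cdot z_\nu|^2$ is then strictly convex, with $\varphi'(0)=0$. Hence
\[
 \la\Psi_0(A),A\ra=\unm\varphi'(1)>0 .
\]
It follows that the linear homotopy from $\Psi_0$ to the identity has no zero on $\partial\Omega_\nu$ either. So the Brouwer degree of $\Psi_1$ on $\Omega_\nu$ is one, and $\Phi_1$ vanishes at some point of $\Gl\cdot y_\nu$. The bracket of this point is isomorphic to $\ggo$, and its framing lies in $\zca$. By \eqref{eqn_Phi1} and \eqref{eqn_signature}, it defines a left-invariant metric on $\G$ with Ricci signature $(q,n-p-q,p)$.
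\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
By Proposition \ref{prop_necessary}, only the first inclusion remains. We look for a scalar product making \eqref{eqn_flat} orthogonal, and we fix it arbitrarily on $\tg$. Let $\rho$ be the representation of $\lgo=\hg\oplus\tg$ on $V$. Given scalar products $g$ on $\hg$ and $\gamma$ on $V$, let $\{X_a\}$ be an orthonormal basis of $\lgo$ and put
\[
 w(g,\gamma):=\sum_a|S(\rho X_a)|_\gamma^2=\unm\sum_a|\rho X_a|_\gamma^2+\unm\sum_a\tr\big((\rho X_a)^2\big).
\]
The last sum does not depend on $\gamma$. So $w(g,\cdot)$ is convex along geodesics in the space of scalar products on $V$, and its critical points are the solutions of
\begin{equation}\label{eqn_harmonic}
 \sum_a[\rho X_a,(\rho X_a)^t]=0 .
\end{equation}

The infimum $w(g):=\inf_\gamma w(g,\gamma)$ is attained. To see this, assume first that $V$ is irreducible, and take a minimising sequence of conjugates $h_j\rho h_j^{-1}$ with $|h_j|=1$. The kernel of a limit of the $h_j$ is a proper submodule, so the limit is invertible and gives a minimiser. In general, an orthogonal sum of minimisers for the irreducible summands solves \eqref{eqn_harmonic}, and is a minimiser by convexity. The function $w(g)$ is continuous, since $g\leq\lambda g'$ with $\lambda\geq1$ implies $w(g')\leq\lambda w(g)$. By Lemma \ref{lem_blocks}, $\rho(\tg)$ is skew-symmetric for every minimiser $\gamma$.

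Now fix $\nu$, identify $\hg$ with $(\RR^\ell,\mu_\nu)$, and define
\[
 g_A:=\la e^A\cdot,e^A\cdot\ra,\qquad F_\nu(A):=E(e^A\cdot y_\nu)+w(g_A)
\]
on the closed set
\[
 D_\nu:=\{A\in\pg:\dist(e^A\cdot y_\nu,\Or\cdot x_0)\leq r\}.
\]
The sublevel sets of $F_\nu$ in $D_\nu$ are compact. Indeed, along a sequence $A_j$ in one of them, $e^{A_j}\cdot y_\nu$ and $w(g_{A_j})$ are bounded. Let $\bg\subset\hg$ be the kernel of a limit of $e^{A_j}$, as in Lemma \ref{lem_proper}. For $Y\in\bg$, the real parts of the eigenvalues of $\rho Y$ are bounded in absolute value by $|e^{A_j}Y|\,w(g_{A_j})^{1/2}$, which tends to zero. So the solvable ideal $\bg\oplus V$ lies in $\ig$, and $\bg=0$ by Lemma \ref{lem_c}. Thus $A_j$ has a convergent subsequence.

For large $\nu$ we have $0\in D_\nu$, so $F_\nu$ attains its minimum on $D_\nu$. We claim that it does so in the interior. On the one hand, by \eqref{eqn_limits}, Proposition \ref{prop_barrier}(a) and compactness, there is $\eta>0$ such that for large $\nu$
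\[
 F_\nu(A)\geq E(e^A\cdot y_\nu)\geq|x_0|^2+\eta\qquad\hbox{whenever }\dist(e^A\cdot y_\nu,\Or\cdot x_0)=r .
\]
On the other hand, the basis given by Lemma \ref{lem_degeneration} is orthonormal for $A=0$, and its vectors tend to zero in $\hg$. Testing with one fixed $\gamma$ for which $\rho(\tg)$ is skew-symmetric, we see that $w(g_0)\to0$ as $\nu\to\infty$. Hence $F_\nu(0)\to E(x_0)=|x_0|^2$, and the claim follows.

Let $A$ be an interior minimum, write $e^A\cdot y_\nu=(\mu,v,\xi)=:x$, and let $\gamma$ minimise $w(g_A,\cdot)$. Keeping $\gamma$ fixed, vary the scalar product on $\hg$ by replacing $e^A$ with $e^{sA'}e^A$, $A'\in\pg$. The derivative of $E+w(\cdot,\gamma)$ at $s=0$ is $2\la\mm(x)-\unm B_\mu-Q,A'\ra$, where $Q$ is the form of Lemma \ref{lem_blocks}, restricted to $\hg$. It vanishes for all $A'$, so
\[
 M_\mu-\unm B_\mu-Q=\sum_j\xi_j\otimes\xi_j-\sum_iv_i\otimes v_i .
\]
By Lemma \ref{lem_blocks}, this is the restriction to $\hg$ of the Ricci curvature of $\ggo$. The same lemma and \eqref{eqn_harmonic} give $V\subset\ker\Ric$. Finally $\tg\subset\ker\Ric$, since $\tg$ is an orthogonal abelian direct factor of $\lgo$ and $\rho(\tg)$ is skew-symmetric. By \eqref{eqn_signature}, the Ricci signature is $(q,n-p-q,p)$.
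\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_C}]
Since $d(\fg)\leq d$, the two sides of Theorem \ref{thm_B} have the same intersection with $\Sigma(d,0,1)$, and this is (i). In (ii) we have $c\geq1$, so $(n-c,0,c)\in\RS(\G)$ by Theorem \ref{thm_A}. Conversely, by Lemma \ref{lem_abelian}, the sum of the negative eigenspaces of $\Ric$ contains no non-zero abelian ideal. Its codimension is therefore at least $c$.
\end{proof}

\end{document}
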